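# Coding trees without uniform shrinking, and an accessibility criterion for arbitrary attracting basins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki proved that typical points of a measure with positive Lyapunov exponent are limits of branches of a geometric coding tree, assuming uniform shrinking of the edges and a backward invariance condition. For rational maps we remove the shrinking hypothesis outside a set of Hausdorff dimension zero, and we show that an exceptional set is unavoidable. Consequently, for every full tree, the coding induces a finite-to-one surjection between ergodic measures of positive entropy. For attracting basins we replace backward invariance by a condition on the Green function. This condition is necessary and sufficient for almost sure accessibility, for every non-atomic ergodic measure with positive exponent.

## 1. Introduction

Let $f$ be a rational map of degree $D\ge2$ with Julia set $J$. Distances and derivatives refer to the spherical metric, scaled to have diameter 1, and $L\ge2$ is a Lipschitz constant of $f$. Write $x_n=f^n(x)$ and $P=\bigcup_{n\ge1}f^n(\operatorname{Crit}f)$, without taking the closure. All measures are invariant probability measures, and $\chi(\mu)=\int\log|f'|\,d\mu$.

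### Trees

Choose a root $z$, distinct preimages $z^1,\dots,z^d$ of $z$, and paths $\gamma^b$ from $z$ to $z^b$ that avoid $P$. Each path is constant or is a finite concatenation of $C^1$ arcs with nonvanishing derivative. Intersections and self-intersections are allowed.

For a word $w=w_1\dots w_m$ in $\{1,\dots,d\}$, let $w|k$ be its prefix of length $k$. Put $z_\emptyset=z$. The *edge* $e_w$ is the lift of $\gamma^{w_m}$ under $f^{m-1}$ starting at $z_{w|m-1}$, and the *vertex* $z_w$ is its endpoint. Both have *level* $m=|w|$. Thus
$$f^l(e_w)=e_{w_{l+1}\dots w_m}\qquad(0\le l<m).$$
By uniqueness of lifts, distinct words of the same length have distinct vertices. Put $V_m=\{z_w:|w|=m\}$.

The tree is *full* if $d=D$, so that $V_m=f^{-m}(z)$. It is *uniformly shrinking* if $\max_{|w|=m}\operatorname{diam}e_w\to0$.

A *branch* $\alpha\in\Sigma=\{1,\dots,d\}^{\mathbb N}$ *converges* to $x$ if $e_{\alpha|k}\to x$. We then write $\pi(\alpha)=x$. Let $F(x)$ be the set of branches converging to $x$ *exponentially*, meaning that $e_{\alpha|k}\subset B(x,Ce^{-ck})$ for some $C,c>0$. A *lift* of $\mu$ is a measure $\nu$, invariant under the shift $\sigma$, such that $\pi$ is defined $\nu$-a.e. and $\pi_*\nu=\mu$.

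### Previous results

By the Convergence Theorem of Przytycki and Przytycki–Skrzypczak [PS], for every ergodic $\nu$ on $\Sigma$ with positive entropy, $\pi$ is defined $\nu$-a.e. and preserves entropy.

The converse direction is the subject of [P1]; see also the survey [P3]. Przytycki proves there that a point is the limit of a branch if its small neighbourhoods reach large scale at a positive density of times. He assumes uniform shrinking and local backward invariance, conditions (0.4) and (0.3) of [P1]. He deduces the following for ergodic $\mu$ with $\chi(\mu)>0$.

* The measure $\mu$ lifts through every *uniformly shrinking* full tree.
* If $\mu$ lives on the boundary of a *completely invariant* basin, then $\mu$-a.e. point is accessible from the basin. This extends the Douady–Eremenko–Levin–Petersen theorem on repelling periodic points.

Under global expansion the coding is surjective; see for example [DPTUZ]. For general rational maps I know of no result that removes either hypothesis of [P1].

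Three questions are left open in the introduction of [P1].

1. Is $\pi_*$ onto the ergodic measures of positive entropy? This was asked in [P2], and [P1] answers it only under the two hypotheses.
2. Is $\pi_*$ finite-to-one? This was known there only over repelling cycles.
3. Can uniform shrinking be omitted for full trees, as suggested in [P1, Remark 0.4]?

### Results

Let $\Omega_n(x,r)$ be the component containing $x$ of
$$\{y:\operatorname{dist}(f^j(y),x_j)<r\ \text{ for }0\le j\le n\}.$$
Call $x\in J$ *expanding* if $\operatorname{diam}\Omega_n(x,r)$ decays exponentially for some $r>0$. Call it *weakly expanding* if, for some $r>0$, this diameter is $O(n^{-\beta})$ for every $\beta$. Points with positive lower Lyapunov exponent are expanding (Lemma 2). The definition of weak expansion asks for neither a positive exponent nor a positive density of large-scale times.

**Theorem A.** *For every tree there is a Borel set $Z$ of Hausdorff dimension zero such that the following holds for $x\in J\setminus Z$.*

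1. *If the tree is full and $x$ is weakly expanding, then some branch converges to $x$. If moreover $x$ is expanding, then $F(x)\neq\emptyset$.*
2. *If the tree is arbitrary and $x$ is expanding, then either $F(x)\ne\emptyset$, or there is $\beta$ with $\operatorname{dist}(x,V_m)\ge m^{-\beta}$ for all large $m$.*

A completely invariant Fatou component contains a full tree, because $P$ is countable. So all its weakly expanding boundary points, outside a set of dimension zero, are accessible. This applies to the basin of infinity of every polynomial.

**Theorem B.** *Take any full tree and any ergodic $\mu$ with $h_\mu(f)>0$. There is an integer $N\ge1$ such that $\#F(x)=N$ for $\mu$-a.e. $x$. The measure $\mu$ has at least one and at most $N$ ergodic lifts, and each has entropy $h_\mu(f)$.*

*If the tree is uniformly shrinking, the same holds for every ergodic $\mu$ with $\chi(\mu)>0$. Without uniform shrinking, a measure with $\chi(\mu)>0$ and zero entropy may have no lift.*

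For full trees of rational maps, this answers questions 1 and 2 affirmatively. The answer to question 3 is yes for positive entropy and no in general.

Now let $A$ be the immediate basin of an attracting fixed point $p$; for a periodic point, pass to an iterate. We assume neither simple connectivity nor any backward invariance. Let $G$ be the Green function of $A$ with pole $p$, and put
$$M(x,\varepsilon)=\sup_{A\cap B(x,\varepsilon)}G\qquad(x\in\partial A).$$

**Theorem C.**

1. *Outside a set of Hausdorff dimension zero, every expanding $x\in\partial A$ satisfies exactly one of the following.*
   * **(I)** *$x$ is accessible from $A$ along a curve of finite length, and $M(x,\varepsilon)\ge\varepsilon^{C}$ for some $C$ and all small $\varepsilon$.*
   * **(II)** *$M(x,\varepsilon)\le\exp(-\varepsilon^{-c})$ for some $c>0$ and all small $\varepsilon$.*
2. *Let $\mu$ be ergodic on $\partial A$ with $\chi(\mu)>0$. Either (I) holds $\mu$-a.e., or for $\mu$-a.e. $x$ we have $M(x,\varepsilon)=O(\varepsilon^\beta)$ for every $\beta$. In the second case, $\mu$-a.e. point is inaccessible if $\mu$ is non-atomic, and (II) holds $\mu$-a.e. if $h_\mu(f)>0$.*

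I do not prove that the second case never occurs. In particular, the problem of accessibility of all repelling periodic points on the boundary of an arbitrary basin is not settled here. Also, [P1] allows maps defined only on a subdomain, whereas we treat rational maps.

The new ingredient is in Section 3. Only polynomially many edges are long. If a path in the tree approaches $x$ with a large delay, some prefix of its word is covered by a few words of long edges. That prefix has a short description, and its vertex is very close to $x$. Points approximated so well by vertices with short descriptions form a set of dimension zero.

## 2. Preliminary estimates

**Lemma 1.** *Let $g$ be a nonconstant rational map with local degree $k$ at $y$. Every continuum $K$ in a sufficiently small neighbourhood of $y$ satisfies*
$$\operatorname{diam}K\cdot\max_K|g'|\le16k\operatorname{diam}g(K),\qquad(\operatorname{diam}K)^k\le C(g,y)\operatorname{diam}g(K).$$

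*Proof.* First take $g(\zeta)=\zeta^k$ in the Euclidean plane. Rescale so that a point of $K$ of largest modulus is $1$, and put $\delta=\operatorname{diam}g(K)$.

If $\delta\ge1/2$, then $k\operatorname{diam}K\le2k\le4k\delta$. If $\delta<1/2$, then $K$ is the image of $g(K)$ under the principal $k$-th root on $\{|u-1|<1/2\}$. This root has derivative at most $2/k$, so $k\operatorname{diam}K\le2\delta$.

This proves the first inequality with constant $4k$. The second follows because $\max_K|g'|\ge k(\operatorname{diam}K/2)^{k-1}$. In general $g$ has this form in local coordinates. On small neighbourhoods these coordinates are similarities up to factors arbitrarily close to 1. ∎

By compactness there is $c_0>0$ such that every continuum $K$ satisfies
$$\operatorname{diam}f(K)\ge c_0\operatorname{diam}K\cdot\max_K|f'|,\qquad\operatorname{diam}f(K)\ge c_0(\operatorname{diam}K)^D.\tag{1}$$
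For large $K$, apply the lemma to a subcontinuum of fixed small diameter.

**Lemma 2.** *If $x\in J$ and $\chi=\liminf\frac1n\log|(f^n)'(x)|>0$, then $x$ is expanding.*

*Proof.* An orbit in $J$ meets each critical point at most once. So all iterates of $f$ have local degree at most $k_0=D^{2D-2}$ on $J$. Choose $q$ with $16k_0\le e^{q\chi/2}$, and put $g=f^q$. Choose $r$ so that each closed $r$-ball centred in $J$ lies in a neighbourhood given by Lemma 1 for $g$ at a point of $J$. With $K=\overline{\Omega_n(x,r)}$ and $s=\lfloor n/q\rfloor$, we get
$$1\ge\operatorname{diam}g^s(K)\ge(16k_0)^{-s}|(g^s)'(x)|\operatorname{diam}K.\qquad∎$$

The next lemma is a quantitative form of the classical area argument for inverse branches; compare [PS]. The return-time estimate in Step 1 is an idea from [P4].

**Lemma 3.** *For every tree, $\sum_{|w|=m}(\operatorname{diam}e_w)^2=O(m^6)$.*

*Proof.* Put $\Gamma=\bigcup_b\gamma^b$.

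*Step 1. There is $C_0$ with the following property. If $n\ge1$, $K$ is a continuum, $f^n(K)$ meets $\Gamma$, and $\operatorname{diam}f^n(K)\le e^{-C_0n^2}$, then $\operatorname{diam}K\le D^{-n}$.*

Take $x\in K$ with $x_n\in\Gamma$. The cycles of periodic critical points lie in $P$, so they have a forward invariant neighbourhood disjoint from $\Gamma$. The points $x_0,\dots,x_n$ avoid this neighbourhood.

Let $c$ be a nonperiodic critical point, and suppose $x_i,x_j\in B(c,\varepsilon)$ with $i<j\le n$. On $\overline B(c,2\varepsilon)$ we have $|(f^{j-i})'|\le C_1\varepsilon L^n$. If this bound is at most $1/6$, then $f^{j-i}$ contracts the ball into itself, so the ball contains an attracting periodic point. This is impossible for small $\varepsilon$, since there are finitely many such points and $c$ is not one of them.

Take $\varepsilon=e^{-C_2n}$ with $C_2$ large. It follows that $|f'(x_j)|\ge e^{-C_3n}$ for all but at most $2D-2$ indices $j<n$.

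We may assume $K$ is not a point. Put $u_j=-\log\operatorname{diam}f^j(K)\ge0$. By (1), $u_{j+1}\le Du_j+C_4n$ at the exceptional indices, and $u_{j+1}\le u_j+C_4n$ at the others. Hence
$$u_n\le D^{2D-2}(u_0+C_4n^2).$$
If $u_0<n\log D$, this is less than $C_0n^2$ for a suitable $C_0$. This proves Step 1.

*Step 2.* Each nonconstant $\gamma^b$ splits into finitely many bi-Lipschitz arcs. So it suffices to take one such arc $\gamma:[0,1]\to\Gamma$ and to bound by $O(n^6)$ the sum of the squared diameters of its $D^n$ lifts under $f^n$.

The map $f^n$ has $O(n)$ critical values. For each critical value $v$, choose $t_v$ minimizing $\operatorname{dist}(\gamma(t),v)$, and let $S$ be the set of these parameters. Then
$$\operatorname{dist}(\gamma(t),v)\ge\tfrac12\operatorname{dist}(\gamma(t),\gamma(t_v))\ge c_1\operatorname{dist}(t,S).$$
Fix a small $c_2>0$. Bisect $[0,1]$ repeatedly, stopping at an interval $I$ as soon as
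$$|I|\le c_2\operatorname{dist}(I,S)\quad\text{or}\quad\operatorname{diam}\gamma(I)\le e^{-C_0n^2}.$$
There are $O(n^2)$ generations, and $O(n)$ intervals are bisected in each. We obtain a partition into $O(n^3)$ intervals.

For an interval of the second kind, Step 1 bounds the sum of the squared diameters of the lifts of $\gamma|_I$ by $D^nD^{-2n}\le1$.

For an interval of the first kind, $\gamma(I)\subset B(y,s)$, where $s\le1/4$ and $B(y,2s)$ contains no critical value of $f^n$. The inverse branches $\varphi$ of $f^n$ on $B(y,2s)$ have disjoint images, and
$$(\operatorname{diam}\varphi(B(y,s)))^2\le C\operatorname{area}\varphi(B(y,2s)).$$
Indeed, by the length–area inequality, some circle about $y$ of radius in $(s,2s)$ has an image whose squared length is at most a constant times this area. If the area is small, $\varphi(B(y,s))$ lies on the small side of that Jordan curve. Otherwise the inequality is trivial. So the sum of squared diameters is bounded for these intervals too.

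Cauchy–Schwarz over the $O(n^3)$ intervals gives $O(n^6)$. ∎

**Lemma 4.** *Let the tree be full, and put $\delta_m(x)=\operatorname{dist}(x,V_0\cup\dots\cup V_m)$. For every $r>0$ there is $q$ such that*
$$B\big(x,\tfrac12\delta_{n+q}(x)\big)\subset\Omega_n(x,r)\qquad(x\in J,\ n\ge0).$$

*Proof.* Since $z\notin P$, the root is not an exceptional point of $f$. Hence every open set meeting $J$ contains a vertex.

Suppose the assertion fails for every $q$. Then for each $q$ there are $x\in J$ and $j\le n$ such that $f^j$ does not map the indicated ball into $B(x_j,r)$. Identify $B(x,\delta_{n+q}(x))$ conformally with the unit disc, sending $x$ to $0$. Then $f^j$ becomes a meromorphic function $g_q$ on the disc that omits $V_0\cup\dots\cup V_q$. It satisfies $g_q(0)\in J$ and $\operatorname{diam}g_q(\{|\zeta|\le1/2\})\ge r$.

By Montel's theorem, a subsequence converges to a nonconstant $g$ with $g(0)\in J$. By Hurwitz's theorem, $g$ omits all vertices. This is a contradiction. ∎

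## 3. Proof of Theorem A

### The exceptional set

Fix a rational number $\eta>0$. Call a nonempty word $v$ *long* if $\operatorname{diam}e_v>\eta|v|^{-2}$. By Lemma 3, there is $a\ge3$ such that for every $k\ge1$ there are at most $(k+1)^{a-2}$ long words of length at most $k$.

A *description* of a nonempty word $u$ is a sequence of integers
$$0\le k_0<k_1<\dots<k_s=|u|,\qquad s\ge0,$$
such that for each $t=1,\dots,s$ the word $u_{l+1}\dots u_{k_t}$ is long for some $0\le l\le k_{t-1}$. Its *cost* is
$$(2d)^{k_0}\prod_{t=1}^s(k_t+1)^a.$$
Let $H(u)\ge2$ be the least cost of a description of $u$.

Given $k_0,\dots,k_s$, the word $u$ is determined by its first $k_0$ letters and the $s$ long words. So at most $d^{k_0}\prod_t(k_t+1)^{a-2}$ words have this description. Therefore
$$\sum_uH(u)^{-1}\le\sum_{k_0\ge0}2^{-k_0}\prod_{k\ge1}\big(1+(k+1)^{-2}\big)<\infty.\tag{2}$$
Put
$$Z_\eta=\bigcap_{\kappa\in\mathbb N}\ \bigcup_uB\big(z_u,H(u)^{-\kappa}\big).$$
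For each $t>0$, (2) and $H\ge2$ give $\sum_uH(u)^{-\kappa t}\to0$ as $\kappa\to\infty$. So $Z_\eta$ has Hausdorff dimension zero, and so does
$$Z=\{z\}\cup\bigcup_\eta Z_\eta.$$
Note that $Z$ contains all vertices.

### The main estimate

**Proposition 5.** *Let $x\in J\setminus Z$ and $r>0$. Suppose that $\rho_n=\operatorname{diam}\Omega_n(x,r)$ is $O(n^{-\beta})$ for every $\beta$. There are numbers $T(j)$, $j\ge1$, with the following property.*

*Let $w^i$ be any words and $n_i\to\infty$ any integers such that*
$$z_{w^i}\in\Omega_{n_i}(x,r/2),\qquad\log(|w^i|+1)=o\big(\log(1/\rho_{n_i})\big).\tag{3}$$
*Then $|w^i|\to\infty$, and for each $j$ and all large $i$,*
$$e_{w^i|k}\subset\Omega_j(x,r)\qquad\text{for }T(j)<k\le|w^i|.$$
*If $\rho_n$ decays exponentially, then $T(j)=O(j)$.*

*Proof.* Fix a rational $\eta\in(0,r/4)$. Since $x\notin Z_\eta$, there is $\kappa$ such that
$$\operatorname{dist}(x,z_u)\ge H(u)^{-\kappa}\quad\text{for all nonempty }u.\tag{4}$$
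The function $R(k)=\rho_k^{-1/\kappa}$ is nondecreasing and grows faster than every power of $k$. Choose $k_*\ge1$ with $R(k)\ge(k+1)^{4a}$ for $k\ge k_*$, and define
$$T(j)=\max\big(\{k_*\}\cup\{k:R(k)<(2d)^{4j}\}\big).$$
This is $O(j)$ if $\rho_n$ decays exponentially.

Since $z_{w^i}\to x$ and $x$ is not a vertex, $|w^i|\to\infty$. Replacing $n_i$ by $\min(n_i,|w^i|)$ preserves (3), by the decay of $\rho_n$. Write $w=w^i$, $m=|w|$ and $n=n_i\le m$. For large $i$, (3) gives
$$(m+1)^{4a}\le R(n).\tag{5}$$

For $1\le j\le n$, let $\tau(j)$ be the largest $k\in(j,m]$ such that $w_{l+1}\dots w_k$ is long for some $0\le l\le j$. If there is no such $k$, put $\tau(j)=j$. The function $\tau$ is nondecreasing.

Put $h(k)=H(w|k)$. The trivial description gives the first inequality below. Appending $\tau(j)$ to a description of $w|k$ gives the second:
$$h(j)\le(2d)^j,\qquad h(\tau(j))\le h(k)\,(\tau(j)+1)^a\quad\text{if }j\le k\le\tau(j).\tag{6}$$

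Let $X_j$ be the union of the vertex $z_{w|\tau(j)}$ and the edges $e_{w|k}$ with $\tau(j)<k\le m$. This set is connected and contains $z_w$. For $l\le j$, the images of these edges under $f^l$ belong to words that are not long. Hence
$$\operatorname{diam}f^l(X_j)\le\eta\sum_{k\ge1}k^{-2}<r/2.$$
Since $z_w\in\Omega_n(x,r/2)$, this and (4) give
$$X_j\subset\Omega_j(x,r),\qquad h(\tau(j))\ge R(j).\tag{7}$$

**Claim.** *We have $h(k)>R(k)^{1/2}$ for $k_*\le k\le n$.*

Suppose not. Take the largest $k$ in this range with $h(k)\le R(k)^{1/2}$, and put $k'=\tau(k)$. By (7), $h(k')\ge R(k)>h(k)$, so $k'>k$. By (6) and (7),
$$R(k)\le h(k')\le R(k)^{1/2}(k'+1)^a.$$
Thus $R(k)^{1/2}\le(k'+1)^a$, and therefore
$$h(k')\le(k'+1)^{2a}\le R(k')^{1/2}.$$
The maximality of $k$ forces $k'>n$. So $n<k'\le\tau(n)$, and (6) and (7) give
$$R(n)\le h(\tau(n))\le h(k')(m+1)^a\le(m+1)^{3a}.$$
This contradicts (5) and proves the claim.

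Now fix $j$, and take $i$ so large that $n\ge j$ and $R(n)>(2d)^{2j}$. Put $k=\tau(j)$. By (6), $h(k)\le(2d)^j(k+1)^a$.

If $k>n$, then $n<k\le\tau(n)$, and (5)–(7) give
$$R(n)\le h(\tau(n))\le(2d)^j(m+1)^{2a}\le(2d)^jR(n)^{1/2}.$$
This contradicts the choice of $i$. So $k\le n$. If $k\ge k_*$, the claim gives
$$R(k)^{1/2}<(2d)^j(k+1)^a\le(2d)^jR(k)^{1/4},$$
that is, $R(k)<(2d)^{4j}$. In every case $\tau(j)\le T(j)$, and (7) completes the proof. ∎

### Conclusion of the proof

Suppose a sequence satisfying (3) exists. A subsequence of the words converges letter by letter to some $\alpha\in\Sigma$, and
$$e_{\alpha|k}\subset\Omega_j(x,r)\qquad\text{for all }j\text{ and all }k>T(j).\tag{8}$$
So $\alpha$ converges to $x$, and it does so exponentially if $\rho_n$ decays exponentially. It remains to produce such sequences.

*Part 1.* Apply Lemma 4 with $r/2$, and write $\delta_n=\delta_n(x)>0$. Since $\delta_{n+q}\le2\rho_n$, the sequence $\delta_n$ decays faster than every power of $n$.

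There are infinitely many $n$ with $\delta_{4n}<\frac12\delta_{n+q}$. Otherwise $\delta_{4n}\ge\frac12\delta_{2n}$ for all large $n$, which gives $\delta_{2^s}\ge c\,2^{-s}$. For each of these $n$, Lemma 4 shows that $\Omega_n(x,r/2)$ contains a vertex of level at most $4n$. These vertices satisfy (3).

*Part 2.* Choose $r$ with $\rho_n\le Ce^{-\lambda n}$. If no $\beta$ as in the statement exists, there are words with $|w^i|\to\infty$ and
$$0<\varepsilon_i:=\operatorname{dist}(x,z_{w^i})<|w^i|^{-i}.$$
Let $n_i$ be the largest integer with $L^{n_i}\varepsilon_i<r/2$. Then $z_{w^i}\in\Omega_{n_i}(x,r/2)$, and $\log(1/\rho_{n_i})\ge c\,i\log|w^i|-O(1)$ for some $c>0$. So (3) holds. This proves Theorem A. ∎

The last argument also applies to a suitable sequence of prefixes of any $\alpha\in F(x)$. Since $T$ does not depend on the sequence, (8) holds for every $\alpha\in F(x)$. Thus every expanding $x\notin Z$ has the following uniformity property.

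**(U)** *For every $\varepsilon>0$ there is $K$ such that $e_{\alpha|k}\subset B(x,\varepsilon)$ for all $\alpha\in F(x)$ and all $k>K$.*

## 4. Lifting measures

We use two standard facts about an ergodic measure $\mu$; see [PU, Chapter 11].

**(F1)** (Ruelle's inequality and Mañé's dimension formula.) If $h_\mu(f)>0$, then $\chi(\mu)>0$, and $\mu$ gives no mass to Borel sets of Hausdorff dimension less than $h_\mu(f)/\chi(\mu)$.

**(F2)** (Pesin theory and Birkhoff's theorem; see also [P1, Section 2].) If $\chi(\mu)>0$, then $\mu$ lives on $J$, and there are $r_0\in(0,1/4)$ and $C,\lambda,\theta>0$ with the following property. For $\mu$-a.e. $x$ there is a set $I(x)\subset\mathbb N$ of density $\theta$ such that, for $n\in I(x)$ and $0\le l\le n$, a univalent branch $\varphi_{n,l}$ of $f^{-(n-l)}$ on $B(x_n,r_0)$ sends $x_n$ to $x_l$. Its image has diameter at most $Ce^{-\lambda(n-l)}$.

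The image of $\varphi_{n,0}$ is the component of $f^{-n}(B(x_n,r_0))$ containing $x$.

All sets defined below by quantifying over branches or curves are analytic or coanalytic, hence universally measurable.

The next lemma handles zero entropy. It adapts the annulus-crossing count of [P1, Section 2].

**Lemma 6.** *Let the tree be uniformly shrinking, not necessarily full. Let $\mu$ be ergodic with $\chi(\mu)>0$. For $\mu$-a.e. $x$, property (U) holds, and $F(x)\neq\emptyset$ provided*
$$\liminf_{m\to\infty}\tfrac1m\log\operatorname{dist}(x,V_m)<0.\tag{9}$$

*Proof.* Choose an integer $\Delta\ge1$ with $Ce^{-\lambda\Delta}\le r_0/2$. Let $t_1<t_2<\cdots$ list every $\Delta$-th element of $I(x)$. Then $j\le t_j\le\Lambda j$ for some $\Lambda=\Lambda(x)$.

Let $U_j$ be the image of $\varphi_{t_j,0}$. Then $f^{t_j}(U_{j+1})\subset\overline B(x_{t_j},r_0/2)$, so $U_{j+1}\subset U_j$. Also $U_j\supset B(x,r_0L^{-t_j})$.

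Let $\omega(k)\to0$ be the supremum of the diameters of edges of level at least $k$. Choose $K\ge1$ with $(2\Lambda+1)\omega(K)<r_0/2$.

Consider any sequence of words $w$ with $m=|w|\to\infty$ and $\operatorname{dist}(x,z_w)\le e^{-cm}$, where $c>0$ is fixed. For a small $c'>0$ and large $m$, the integer $s=\lfloor c'm\rfloor$ satisfies $t_s\le m$ and $z_w\in U_s$. For $j\le s$, let $\tau_j$ be the least $k\in[t_j,m]$ such that $z_{w|k}$ and all edges $e_{w|k'}$ with $k<k'\le m$ lie in $U_j$. The sequence $\tau_j$ is nondecreasing.

Suppose $j<s$ and $\tau_j>t_j$. Then the edges $e_{w|k}$ with $\tau_j\le k\le\tau_{j+1}$ connect the complement of $U_j$ to $U_{j+1}$. Applying $f^{t_j}$ gives
$$(\tau_{j+1}-\tau_j+1)\,\omega(\tau_j-t_j)\ge r_0/2.\tag{10}$$

Fix $j$, and suppose $\tau_j\ge\Lambda j+K$ for infinitely many of our words. By (10) and induction, $\tau_{l+1}\ge\tau_l+2\Lambda$ and $\tau_l-t_l\ge K+\Lambda(l-j)$ for $j\le l<s$. By (10) again, the increments $\tau_{l+1}-\tau_l$ with $s/2\le l<s$ tend to infinity uniformly as $m\to\infty$. This contradicts $\tau_s\le m=O(s)$.

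So for each $j$, eventually $\tau_j<\Lambda j+K$. Every limit $\alpha$ of the words therefore satisfies $e_{\alpha|k}\subset U_j$ for $k>\Lambda j+K$. Since $\operatorname{diam}U_j\le Ce^{-\lambda j}$, we get $\alpha\in F(x)$. Thus (9) implies $F(x)\ne\emptyset$.

The bound $\Lambda j+K$ does not depend on $c$. Applying it to the prefixes of any $\alpha\in F(x)$ gives (U). ∎

**Proposition 7.** *Take any tree. Let $\mu$ be ergodic with $\chi(\mu)>0$, and suppose (U) holds $\mu$-a.e. Then $\#F(x)$ equals a finite constant $N$ almost everywhere. There are at most $N$ ergodic lifts of $\mu$, and at least one if $N\ge1$. Each has entropy $h_\mu(f)$.*

*Proof.* *Finiteness.* Let $Y_K$ be the set of $y$ such that $e_{\alpha|k}\subset B(y,r_0)$ for all $\alpha\in F(y)$ and $k>K$. By (U), we can fix $K$ with $\mu(Y_K)>1-\theta$. For a.e. $x$ there are then infinitely many $n\in I(x)$ with $x_n\in Y_K$.

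Take such an $n$ and any $\alpha\in F(x)$. Then $\sigma^n\alpha\in F(x_n)$. So $f^n$ maps the connected set $\{x\}\cup\bigcup_{k>n+K}e_{\alpha|k}$ into $B(x_n,r_0)$. It follows that
$$z_{\alpha|n+K}=\varphi_{n,0}\big(z_{(\sigma^n\alpha)|K}\big).$$
Hence the elements of $F(x)$ have at most $d^K$ different prefixes of length $n+K$. Since $n$ can be arbitrarily large, $\#F(x)\le d^K$.

*Constancy.* If $x$ is not critical, then $\sigma:F(x)\to F(f(x))$ is injective. Indeed, if $\sigma\alpha=\sigma\alpha'$, then for large $k$ the points $z_{\alpha|k}$ and $z_{\alpha'|k}$ are close to $x$ and have the same image, so they coincide.

Critical points have measure zero because $\chi(\mu)>0$. So $\#F(f(x))\ge\#F(x)$ a.e. By ergodicity, $\#F$ is a.e. a constant $N$, and $\sigma:F(x)\to F(f(x))$ is a.e. bijective.

*Existence.* If $N\ge1$, this bijectivity shows that
$$\nu=\frac1N\int\sum_{\alpha\in F(x)}\delta_\alpha\,d\mu(x)$$
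is a lift. Since $\mu$ is ergodic, almost every ergodic component of $\nu$ is a lift.

*Counting lifts.* Let $\nu'$ be any ergodic lift. For large $K'$, the set
$$X=\{\alpha:e_{\alpha|k}\subset B(\pi\alpha,r_0)\text{ for all }k>K'\}$$
has $\nu'$-measure greater than $1-\theta/2$. So for $\nu'$-a.e. $\alpha$, the times $n\in I(\pi\alpha)$ with $\sigma^n\alpha\in X$ have lower density at least $\theta/2$.

For such $n$, the connectedness argument above puts all edges of $\alpha$ beyond level $n+K'$ within $Ce^{-\lambda n}$ of $\pi\alpha$. For every large $k$ there is such an $n$ in $[\theta k/4,\,k-K')$. Thus $\nu'$ is carried by the Borel set $E$ of exponentially convergent branches. In particular $N\ge1$.

For Borel $S\subset E$ we now have
$$\nu'(S)\le\mu(\pi S)\le N\nu(S).$$
Distinct ergodic lifts are carried by disjoint Borel subsets of $E$, and each of these has $\nu$-measure at least $1/N$. So there are at most $N$ ergodic lifts. Each is an extension of $\mu$ with finite fibres, so it has the same entropy by the Abramov–Rokhlin formula. ∎

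**Proof of Theorem B.** Suppose $h_\mu(f)>0$. By (F1) and Lemma 2, a.e. $x$ is expanding and lies outside $Z$. Section 3 gives (U) and $F(x)\ne\emptyset$, so Proposition 7 applies with $N\ge1$.

Suppose instead that $\chi(\mu)>0$ and the full tree is uniformly shrinking. By compactness there is $q$ such that every ball $B(y,r_0)$ with $y\in J$ contains a vertex of level at most $q$. For $n\in I(x)$, applying $\varphi_{n,0}$ gives a vertex of level in $[n,n+q]$ within $Ce^{-\lambda n}$ of $x$. So (9) holds, and Lemma 6 and Proposition 7 apply.

The last assertion of the theorem is the following example. ∎

**Example.** Let $f(\zeta)=2\zeta-1/\zeta$. Its critical points are $\pm i/\sqrt2$, and $P\subset i\mathbb R\setminus\{0\}$. The circle $\mathbb R\cup\{\infty\}$ is completely invariant, and $f$ is an orientation-preserving double covering of it.

Take the root $z=\infty$, whose preimages are $\infty$ and $0$. Let $\gamma^1$ be constant, and let $\gamma^2$ run from $\infty$ to $0$ along the positive real axis. This tree is full.

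Every nonconstant edge runs along the real axis in the decreasing direction. Since $f(\infty)=\infty$, it can contain $\infty$ only as its initial point. Every finite vertex is eventually mapped to $0$. It therefore lies in $(-1,1)$, because $\{\zeta\in\mathbb R:|\zeta|\ge1\}$ is forward invariant.

So along any branch the vertices either all equal $\infty$, or eventually form a nonincreasing sequence in $(-1,1)$. No branch converges to the fixed point $1$, whose multiplier is $3$. The Dirac measure at $1$ has exponent $\log3$ and has no lift.

Thus the set $Z$ in Theorem A cannot be omitted. The use of a constant path is inessential: replacing $\gamma^1$ by a path that goes out along the real axis and returns the same way leaves all vertices unchanged.

## 5. Proof of Theorem C

### A tree in the basin

The map $f:A\to A$ is proper of degree $d\ge2$. Choose a closed disc $U\subset A$ about $p$ with $f(U)\subset\operatorname{int}U$. For large $q$, the interior of the compact set $Q=A\cap f^{-q}(U)$ contains all critical points in $A$ and all preimages of $p$ in $A$. Also $f(Q)\subset\operatorname{int}Q$.

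Let $P_A$ be the closure of the forward orbits of the critical points in $A$. It is a countable compact subset of $\operatorname{int}Q$ containing $p$. Build a tree from all $d$ preimages in $A$ of a root $z$, with paths in $A\setminus(P\cup P_A)$. All its edges lie in $A$, and $V_m=A\cap f^{-m}(z)$.

*The Green function.* Let $p_1=p,p_2,\dots,p_d$ be the preimages of $p$ in $A$, with multiplicity. Properness gives $G\circ f=\sum_iG_A(\cdot,p_i)$, where $G_A(\cdot,p_i)$ is the Green function with pole $p_i$. By the maximum principle, each summand is comparable to $G$ on $A\setminus Q$. Hence
$$a_1G\le G\circ f\le a_2G\quad\text{on }A\setminus Q,\qquad\text{with }1<a_1\le a_2.$$
For $y\in A\setminus Q$, let $k(y)$ be the last time $k$ with $f^k(y)\notin Q$. Then $k(y)\to\infty$ as $y\to\partial A$. The point $f^{k(y)}(y)$ lies in the compact set $(A\cap f^{-1}Q)\setminus\operatorname{int}Q\subset A\setminus P_A$. Therefore
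$$C^{-1}a_2^{-k(y)}\le G(y)\le Ca_1^{-k(y)}.\tag{11}$$
In particular $G\ge c\,a_2^{-m}$ on $V_m$, for some $c>0$.

*Nearby vertices.* The map $f^k:A\setminus f^{-k}(P_A)\to A\setminus P_A$ is a covering. So paths of bounded hyperbolic length in $A\setminus P_A$ lift to paths of bounded hyperbolic length in $A$. Thus all edges have uniformly bounded hyperbolic length in $A$. Joining $f^{k(y)}(y)$ to $z$ and lifting shows also that each $y\in A\setminus Q$ is within bounded hyperbolic distance of $V_{k(y)}$.

Fix $x\in\partial A$. Compare $A$ with the sphere punctured at $x$ and at two other points of $J$. This shows that the hyperbolic density of $A$ is at least $c/(t\log(1/t))$ at small distance $t$ from $x$. So $\log\log(1/t)$ changes by a bounded amount along a path of bounded hyperbolic length starting near $x$. Hence there is $s>0$ such that
$$\operatorname{dist}(x,V_{k(y)})\le\operatorname{dist}(x,y)^s\quad\text{for all }y\in A\text{ close to }x.\tag{12}$$

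The same estimate shows that a sequence of edges converges to $x$ as soon as some points on them do. Edges of high level leave every compact subset of $A$, because the paths $\gamma^b$ avoid $p$. By compactness of $\partial A$, the tree is uniformly shrinking.

*If $F(x)\ne\emptyset$, then (I) holds.* Choose a coordinate with $\infty\in J\setminus\{x\}$. Cover the paths $\gamma^b$ by finitely many discs whose doubles lie in $A\setminus P_A$. Koebe's theorem gives $\operatorname{length}e_w\le C\operatorname{diam}e_w$ in this coordinate. So any $\alpha\in F(x)$ traces a curve of finite length in $A$ ending at $x$.

Its vertex of level $k$ lies within $Ce^{-ck}$ of $x$, and $G\ge c\,a_2^{-k}$ there. This gives the lower bound for $M(x,\varepsilon)$.

### Part 1

Conditions (I) and (II) exclude each other. Let $x\in\partial A\setminus Z$ be expanding with $F(x)=\emptyset$. By Theorem A(2) and (12), for small $\varepsilon$ every $y\in A\cap B(x,\varepsilon)$ satisfies
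$$k(y)^{-\beta}\le\varepsilon^s.$$
So $k(y)\ge\varepsilon^{-s/\beta}$, and (11) gives (II).

### Part 2

By Lemma 6 and Proposition 7, $\#F(x)$ is a.e. a constant $N$. If $N\ge1$, then (I) holds a.e.

Suppose $N=0$. By Lemma 6, $\frac1k\log\operatorname{dist}(x,V_k)\to0$ for a.e. $x$. By (12), $k(y)/\log(1/\operatorname{dist}(x,y))\to\infty$ as $y\to x$. So (11) gives
$$M(x,\varepsilon)=O(\varepsilon^\beta)\quad\text{for every }\beta.\tag{13}$$
If $h_\mu(f)>0$, then (II) holds a.e. by Part 1, (F1) and Lemma 2.

It remains to show that, if $\mu$ is non-atomic and (13) holds a.e., then a.e. point is inaccessible.

Call two curves in $A$ ending at $x$ equivalent if, for every $\varepsilon>0$, their tails lie in the same component of $A\cap B(x,\varepsilon)$. Call the classes *accesses*, and let $\ell(x)$ be their number.

*The set $\{\ell\ge3\}$ is countable.* This is a version of R. L. Moore's triod argument. If $\ell(x)\ge3$, there is a ball $B\ni x$ from a fixed countable base such that $x$ is accessible from three distinct components of $A\cap B$. Three disjoint domains have at most two common accessible boundary points, since otherwise the graph $K_{3,3}$ would embed in the sphere. There are only countably many choices of $B$ and of the three components.

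*At a noncritical $x$, the map $f$ is injective on accesses.* Suppose two curves ending at $x$ have equivalent images. Join the tails of the images by a path in $A$ close to $f(x)$, and lift it by the local inverse of $f$ at $x$. The lift lies in $f^{-1}(A)$ and starts in $A$, so it lies in $A$. Hence the two curves are equivalent.

Thus $\ell\le2$ and $\ell\circ f\ge\ell$ almost everywhere. By ergodicity, $\ell$ is a.e. constant, and $f$ maps accesses bijectively along a.e. orbit. Suppose the constant is positive.

For $t>0$, let $Y_t$ be the set of $y\in\partial A$ having an access whose component in $A\cap B(y,r_0)$ meets $\{G>t\}$. As $t\to0$, $\mu(Y_t)\to1$. Fix $t$ with $\mu(Y_t)>1-\theta$. For a.e. $x$ there are infinitely many $n\in I(x)$ with $x_n\in Y_t$.

For such an $n$, let $O$ be the corresponding component of $A\cap B(x_n,r_0)$. By bijectivity, the chosen access at $x_n$ is the image of an access at $x$. So the connected set $\varphi_{n,0}(O)\subset f^{-n}(A)$ meets $A$, and therefore lies in $A$.

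This set contains a point $y$ with $G(f^n(y))>t$. By (11), $k(y)\le n+O(1)$. Hence
$$G(y)\ge c\,a_2^{-n},\qquad\operatorname{dist}(x,y)\le Ce^{-\lambda n}.$$
Since this happens for infinitely many $n$, it contradicts (13). So $\ell=0$ almost everywhere. ∎
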